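\documentclass[floatfix,longbibliography]{revtex4-2}
\usepackage{times,amsmath,amssymb,hyperref}
\usepackage[capitalize]{cleveref}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\mathrm{Re}}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}
\title{Bound modes and wavelike modes at smooth topological domain walls:
Exact solutions at all energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topology counts the zero modes of a domain wall, but not the excited modes above them.
For the Jackiw-Rebbi equation with a quadratic term in the momentum, the minimal model of topological insulators and superconductors, Marra and Nigro solved smooth domain walls exactly at zero energy.
At finite energy the equation is of fourth order, and it is usually linearized in the momentum.
Here, we solve it at all energies for a four-parameter family of these walls, with arbitrary width, mean velocity, and masses on the two sides.
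We show that the Wronskian of two solutions obeys a hypergeometric equation of fifth order.
This gives the wavefunctions, the complete spectrum in the gap, and the reflection and transmission probabilities in closed form.
We also find all the levels in the gap for an exponential edge with uniform velocity, and for a wall between phases with opposite topological invariants, where every level is an exact doublet.
In all cases the levels follow from a quantization of the decay rates.
In two dimensions, each excited band of the exponential edge is exactly relativistic, with a velocity that decreases in equal steps with the band index.
\end{abstract}

\maketitle

\section*{Introduction}

A topological invariant fixes one part of the spectrum of a defect, namely the modes at zero energy.
The rest of the spectrum decides how well these modes are isolated and how quasiparticles scatter, and it can only be found by solving a differential equation.
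For the Jackiw-Rebbi equation~\cite{jr}, which is linear in the momentum, this has long been possible.
A wall shaped as a hyperbolic tangent binds a ladder of excited modes, known from solitons in polyacetylene~\cite{tlm} and from the Volkov-Pankratov states of topological heterojunctions~\cite{vp,tchoumakov} and superconductors~\cite{alspaugh}.

The minimal model of a topological insulator or superconductor also contains a quadratic term in the momentum~\cite{readgreen,kitaev,shen}.
Marra and Nigro~\cite{mn1} solved this modified Jackiw-Rebbi equation at zero energy for a six-parameter family of smooth walls, in terms of Gauss hypergeometric functions.
They later extended the solution to other profiles~\cite{mn2} and to nonhermitian fields~\cite{mn3}.
These works use the decoupling of the two pseudospins, which holds only at zero energy.
At finite energy, the analytical spectra rely on the Dirac or Andreev approximation, i.e., on linearizing the dispersion.
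Apart from sharp walls, the exceptions that we know of are the unbounded linear mass, where a phase in momentum space removes the quadratic term, and some reflectionless fourth-order operators with a single level~\cite{hlo}.

Here, we solve the modified Jackiw-Rebbi equation at finite energy without linearization.
For a four-parameter subfamily of the walls of Ref.~\cite{mn1}, which includes walls of any width between trivial and nontrivial phases, we obtain the general solution, all the bound modes in the gap, and the scattering probabilities.
We then obtain the spectrum in the gap of an exponential edge and of a wall where the velocity changes sign.
We do not solve the whole six-parameter family.
However, we prove bounds that locate the levels of its two simplest members, with uniform velocity or uniform mass, from the exact ones.
Two of our tools are borrowed.
Fourth-order equations with hypergeometric Wronskians are known in the theory of Calabi-Yau equations, from the work of Almkvist, Zudilin, and Yang~\cite{az,almkvist,yz} (see also Ref.~\cite{br}).
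The removal of a doubly degenerate level from a fourth-order operator was developed by Hoppe, Laptev, and \"Ostensson~\cite{hlo}.
What we add is that a fixed domain wall can have the first structure at every energy, that the second can be iterated in closed form, and the spectra that follow.

\section*{Finite-energy modes}

We study the equation
\begin{equation}\label{eq:H}
H\Psi=E\Psi,\qquad
H=\left(p^2+m(x)\right)\sigma_z+\{v(x),p\}\,\sigma_y,
\end{equation}
with $p=-\ii\partial$ and real fields $m(x)$, $v(x)$.
A uniform phase has topological invariant $W=\operatorname{sgn}(v)$ for $m<0$ and $W=0$ for $m>0$.
Writing $\Psi=\varphi_+(1,1)^T+\varphi_-(1,-1)^T$ gives
\begin{equation}\label{eq:D}
D\varphi_+=E\varphi_-,\qquad D^\dag\varphi_-=E\varphi_+,\qquad
D=-\partial^2-2v\partial-v'+m,
\end{equation}
where $D^\dag$ is obtained from $D$ by $v\to-v$.
We symmetrized the product $2v(x)p$ used in Ref.~\cite{mn1}, so that $H$ is hermitian for nonuniform $v$.
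At $E=0$ this only replaces $m$ with $m\mp v'$ in the equation for $\varphi_\pm$, and the zero modes are those found there.
The spectrum is symmetric under $E\to-E$, so we take $E>0$.
Then $\varphi_-=D\varphi_+/E$, and $\varphi=\varphi_+$ obeys
\begin{equation}\label{eq:L}
D^\dag D\varphi=\varphi''''-(a\varphi')'+b\varphi=E^2\varphi,
\qquad
a=2m+4v^2-4v',\qquad b=D^\dag(m-v').
\end{equation}

Let $m_j$, $v_j$, and $a_j=2m_j+4v_j^2$ be the limits on the left and on the right, $j=L,R$.
The bulk dispersion is $E^2=k^4+a_jk^2+m_j^2$, with gap $\Delta_j$ given by
$\Delta_j^2=m_j^2-\frac14\min(a_j,0)^2$.
We assume $\Delta=\min(\Delta_L,\Delta_R)>0$.
Far from the wall the solutions behave as $\ee^{\alpha x}$, with $\alpha^4-a_j\alpha^2+m_j^2-E^2=0$.
We write the four roots as $\alpha_j^\pm$ and $-\alpha_j^\pm$, where
\begin{equation}\label{eq:Sd}
\alpha_j^\pm=\frac{S_j\pm d_j}{2},\qquad
S_j=\sqrt{a_j+2r_j},\qquad d_j=\sqrt{a_j-2r_j},\qquad r_j=\sqrt{m_j^2-E^2}.
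\end{equation}
For $E<\Delta_j$ we take principal square roots.
Then $S_j$ is real, $d_j$ is real or imaginary, and $S_j>\Re(d_j)\ge0$.
Thus $S_j$ and $d_j$ are the sum and the difference of the two decay exponents.

We consider walls of width $w$ given by
\begin{equation}\label{eq:wall}
v(x)=v_L(1-y)+v_Ry,\qquad
m(x)=m_L(1-y)+m_Ry+\frac{y(1-y)}{4w^2},\qquad
y=\frac{1+\tanh(x/2w)}{2}.
\end{equation}
These are the walls of Ref.~\cite{mn1} with $m_2=-1/4w^2$.
They are obtained by joining the two bulk Hamiltonians as $H=\chi_LH_L\chi_L+\chi_RH_R\chi_R$, with $\chi_L=\sqrt{1-y}$ and $\chi_R=\sqrt y$.
We solve two cases:
\begin{align}
\text{mass walls:}&\quad v_L-v_R=\frac1{4w},\quad\text{with $m_L$, $m_R$, $v_R$, $w$ arbitrary;}\label{eq:masswall}\\
\text{velocity walls:}&\quad v_R=-v_L=v>0,\quad m_L=m_R=m<0,\quad\text{with $w$ arbitrary.}\label{eq:velwall}
\end{align}
Since $\sigma_zH\sigma_z$ has the opposite $v(x)$, the sign of $v_L-v_R$ is no restriction.
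In particular, any two gapped phases with different velocities are joined by a mass wall of suitable width.

In the derivations we set $w=1$.
The width is restored by $x\to x/w$, multiplying velocities and exponents by $w$, and masses and energies by $w^2$.
We use the variables $z=\ee^x$, $t=2y-1$, and $g=y(1-y)$, which satisfy
\begin{equation}\label{eq:rules}
y'=g,\qquad g'=-gt,\qquad g''=g-6g^2,\qquad t^2=1-4g.
\end{equation}

\section*{Wronskians and duality}

We first recall two facts that hold for any wall~\cite{az,almkvist,yz}, and include their derivation.
For a solution $f$ of \cref{eq:L}, let $f^{[0]},\dots,f^{[3]}$ denote $f$, $f'$, $f''$, $f'''-af'$.
For two solutions, let $u_{ik}=f_1^{[i]}f_2^{[k]}-f_1^{[k]}f_2^{[i]}$, so that $U=u_{01}=\Wr(f_1,f_2)$ is their Wronskian.
Differentiating gives
\begin{equation}
\begin{gathered}
U'=u_{02},\qquad U''-aU=u_{03}+u_{12},\qquad u_{03}'=u_{12}'=u_{13},\\
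u_{13}'=u_{23}+(b-E^2)U,\qquad u_{23}'=au_{13}+(b-E^2)U'.
\end{gathered}
\end{equation}
Eliminating the $u_{ik}$, one finds that $U$ obeys the dual equation
\begin{equation}\label{eq:dual}
\mathcal MU=0,\qquad
\mathcal M=(\partial^2-a)\partial(\partial^2-a)-4(b-E^2)\partial-2b'
=\partial^5-2\langle a\rangle_3+\langle a^2-4b+4E^2\rangle_1,
\end{equation}
where $\langle f\rangle_k$ is the operator $(f\partial^k+\partial^kf)/2$.

The second fact recovers the wavefunction from the Wronskians.
The form $\omega(f_1,f_2)=u_{03}-u_{12}$ is independent of $x$.
For three solutions, the cyclic sum of $f_1\omega(f_2,f_3)$ equals $-\Wr(f_1,f_2,f_3)$, because the terms $u_{03}$ give a determinant with two equal rows.
Moreover, any three functions satisfy $\Wr(\Wr(f_1,f_2),\Wr(f_1,f_3))=f_1\Wr(f_1,f_2,f_3)$.
Hence
\begin{equation}\label{eq:double}
\Wr\big(\Wr(f_1,f_2),\Wr(f_1,f_3)\big)=-\omega(f_2,f_3)\,f_1^2
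\qquad\text{if }\ \omega(f_1,f_2)=\omega(f_1,f_3)=0.
\end{equation}

We now compute $\mathcal M$ for a mass wall.
For a quantity with limits $X_{L,R}$, let $\widehat X=X_L(1-y)+X_Ry$ and $\bar X=(X_L+X_R)/2$.
Let also $\delta=m_R-m_L$ and $\epsilon=(a_R-a_L)/2$.
\Cref{eq:masswall} gives $v=\bar v-t/8$, $v'=-g/4$, $\epsilon=\delta-\bar v$, and $\bar a=2\bar m+4\bar v^2+1/16$.
Therefore $m-v'=\widehat m+g/2$ and
\begin{equation}\label{eq:Ddag}
D^\dag=-\partial^2+\left(2\bar v-\tfrac14t\right)\partial+\widehat m.
\end{equation}
Using \cref{eq:rules} and the identity $\widehat X^2=\widehat{X^2}-(X_R-X_L)^2g$, we obtain
\begin{subequations}
\begin{align}
a&=\widehat a+\tfrac54g,\\
b&=\widehat{m^2}+g\left[(\delta-\bar v)t-\delta^2+2\bar v\delta+\tfrac12\bar m-\tfrac38+\tfrac52g\right]
=\widehat{m^2}+g\left[\epsilon t-\epsilon^2+\tfrac14\bar a-\tfrac{25}{64}+\tfrac52g\right].
\end{align}
\end{subequations}
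Since $\widehat a=\bar a+\epsilon t$, this gives
\begin{equation}\label{eq:Mexplicit}
\mathcal M=\partial^5-2\left\langle\widehat a+\tfrac54g\right\rangle_3
+\left\langle\widehat{a^2}-4\widehat{m^2}+4E^2+\tfrac32g(\bar a-\epsilon t)+\tfrac{25}{16}g-\tfrac{135}{16}g^2\right\rangle_1.
\end{equation}
In the two bulk phases, $\mathcal M$ reduces to $P_j(\partial)$, where
\begin{equation}
P_j(\gamma)=\gamma^5-2a_j\gamma^3+(a_j^2-4m_j^2+4E^2)\gamma=\gamma(\gamma^2-S_j^2)(\gamma^2-d_j^2).
\end{equation}
We compare \cref{eq:Mexplicit} with the operator obtained by joining these two limits.
For any function $\chi$, the Leibniz rule gives
\begin{equation}
\chi\partial\chi=\langle\chi^2\rangle_1,\quad
\chi\partial^3\chi=\langle\chi^2\rangle_3-3\langle\chi'^2\rangle_1,\quad
\chi\partial^5\chi=\langle\chi^2\rangle_5-10\langle\chi'^2\rangle_3+5\langle(\chi'^2)''+\chi''^2\rangle_1.
\end{equation}
In our case $\chi_L'^2=gy/4$, $\chi_R'^2=g(1-y)/4$, and $\chi_L''^2+\chi_R''^2=g(1-3g)/16$, so that
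\begin{equation}
\sum_j\chi_j\partial^5\chi_j=\partial^5-\tfrac52\langle g\rangle_3+\left\langle\tfrac{25}{16}g-\tfrac{135}{16}g^2\right\rangle_1,
\qquad
\sum_ja_j\chi_j\partial^3\chi_j=\langle\widehat a\rangle_3-\tfrac34\langle g(\bar a-\epsilon t)\rangle_1.
\end{equation}
Together with the first-order terms, these reproduce \cref{eq:Mexplicit}.
Hence, for every mass wall and every energy,
\begin{equation}\label{eq:key}
\mathcal M=\chi_LP_L(\partial)\chi_L+\chi_RP_R(\partial)\chi_R.
\end{equation}

This identity makes the wall solvable.
Since $\chi_R=z^{1/2}\chi_L$, the function $F=\chi_LU$ satisfies
$P_L(\partial)F+zP_R(\partial+\frac12)F=0$, which is the generalized hypergeometric equation of fifth order.
For each root $\gamma\in\{0,\pm S_L,\pm d_L\}$ of $P_L$, the dual equation has the solution
\begin{equation}\label{eq:U}
U_\gamma(x)=z^\gamma\sqrt{1+z}\;
{}_5F_4\!\left(\begin{matrix}\gamma+\frac12,\ \gamma+\frac12\pm S_R,\ \gamma+\frac12\pm d_R\\[2pt]
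\{1+\gamma-\gamma'\}\end{matrix};-z\right),
\end{equation}
where $\gamma'$ runs over the other four roots, and both signs appear in each pair.
These functions have no singularities for real $x$.

Suppose that no two roots of $P_L$ differ by an integer, which excludes only isolated energies.
Then \cref{eq:L} has a basis of four solutions $\varphi_\alpha=z^\alpha(1+O(z))$, one for each exponent $\alpha$ on the left.
Let $\beta\neq\pm\alpha$ be another exponent.
The constant $\omega(\varphi_\alpha,\varphi_{\pm\beta})$ is a noninteger power of $z$ times a power series, and so it vanishes.
Comparing leading terms gives
\begin{equation}\label{eq:WrU}
\Wr(\varphi_\alpha,\varphi_{\pm\beta})=(\pm\beta-\alpha)\,U_{\alpha\pm\beta}.
\end{equation}
Hence, by \cref{eq:double}, the general solution at a mass wall is a linear combination of the four functions
\begin{equation}\label{eq:general}
\varphi_\alpha(x)=\left[\frac{U_{\alpha-\beta}U_{\alpha+\beta}'-U_{\alpha-\beta}'U_{\alpha+\beta}}{2\beta}\right]^{1/2},
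\end{equation}
where the root is continued analytically from $x\to-\infty$.
At the excluded energies, the solution with given initial values follows by continuity.

\section*{Bound modes}

We now take any $0<E<\Delta$, including the energies excluded above.
The solutions of \cref{eq:L} that decay on the left form a plane, with a basis behaving as $z^{\alpha_L^\pm}$ (with a factor $\ln z$ if the exponents coincide).
The Wronskian of this basis behaves as a nonzero multiple of $z^{S_L}$.
Since $S_L$ is the root of $P_L$ with strictly largest real part, this Wronskian is proportional to $U_L\equiv U_{S_L}$.
In the same way, the plane of solutions decaying on the right has Wronskian $U_R$, obtained from $U_L$ by $L\leftrightarrow R$ and $z\to1/z$.

Let us expand the two solutions decaying on the left in a basis of two growing and two decaying solutions on the right.
The Wronskian of the growing pair behaves as a nonzero multiple of $z^{S_R}$.
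All the other pairs give $o(z^{S_R})$, because $S_R>\Re(d_R)$.
Therefore $J=\lim_{x\to\infty}z^{-S_R}U_L$ is a nonzero multiple of the determinant of the growing components, and a bound mode exists if and only if $J=0$.

To evaluate $J$ we use the standard asymptotic formula~\cite{dlmf}
\begin{equation}\label{eq:asym}
\lim_{z\to\infty}z^{A_0}\,{}_5F_4\!\left(\begin{matrix}A_0,\dots,A_4\\B_1,\dots,B_4\end{matrix};-z\right)
=\prod_{i=1}^4\frac{\Gamma(B_i)\Gamma(A_i-A_0)}{\Gamma(A_i)\Gamma(B_i-A_0)},
\end{equation}
valid when $\Re(A_0)<\Re(A_i)$ for all $i\ge1$.
Taking $A_0=S_L+\frac12-S_R$ gives
\begin{equation}\label{eq:J}
J=\frac{\Gamma(1+S_L)\Gamma(1+2S_L)\Gamma(1+S_L\pm d_L)\;\Gamma(S_R)\Gamma(2S_R)\Gamma(S_R\pm d_R)}
{\Gamma(\frac12+S_L)\Gamma(\frac12+S_R)\Gamma(\frac12+S_L+S_R)^2\;\Gamma(\frac12+S_L\pm d_R)\Gamma(\frac12+S_R\pm d_L)},
\end{equation}
where $\Gamma(X\pm Y)=\Gamma(X+Y)\Gamma(X-Y)$.
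All the arguments have positive real part, except possibly $\frac12+S_R-d_L$ and $\frac12+S_L-d_R$.
Hence, restoring the width, an energy $0<E<\Delta$ is a level of the mass wall if and only if
\begin{equation}\label{eq:quant}
\sqrt{a_L-2\sqrt{m_L^2-E^2}}-\sqrt{a_R+2\sqrt{m_R^2-E^2}}=\frac{n+\frac12}{w},\qquad n=0,1,2,\dots,
\end{equation}
or the same condition holds with $L\leftrightarrow R$.

\Cref{eq:quant} requires $a_L>a_R$, so only one of the two conditions can apply to a given wall.
We discuss the first.
Its left side $d_L-S_R$ increases strictly with $E$ wherever it is real, so each $n$ gives at most one level.
The levels are also expressible by radicals.
With $N=(n+\frac12)/w$ and $u=d_L+S_R$, the identity $r_L^2-r_R^2=m_L^2-m_R^2$ becomes a cubic equation for $u$,
\begin{equation}
(a_L-a_R-Nu)(2a_L+2a_R-N^2-u^2)=8(m_L^2-m_R^2),\qquad
E_n^2=m_R^2-\tfrac14\left[\tfrac14(u-N)^2-a_R\right]^2,
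\end{equation}
where one keeps the root satisfying \cref{eq:quant}.

At a level, the upper parameter $S_R+\frac12-d_L$ of $U_R$ equals $-n$, and the series terminates.
Thus $U_R$ is $z^{-S_R}\sqrt{1+1/z}$ times a polynomial in $1/z$.
It diverges on the left, where $U_L$ vanishes.
The two planes are therefore distinct, and the level is nondegenerate.
Moreover, $\omega$ vanishes on each plane, as one sees by evaluating it at the end where the solutions decay.
Applying \cref{eq:double} with $f_1$ in the intersection of the planes gives the wavefunction,
\begin{equation}\label{eq:eigen}
\varphi_n(x)^2\propto U_LU_R'-U_L'U_R.
\end{equation}

Consider in particular a wall between $W_L=0$ and $W_R=1$, i.e., $m_L>0>m_R$ and $v_R>0$.
At $E=0$ one has $d_L-S_R=2v_L-2v_R=1/2w$.
Thus the zero mode of Ref.~\cite{mn1} is the member $n=0$ of \cref{eq:quant}.
The excited modes are those with $1\le n<w(d_L-S_R)|_{E=\Delta}-\frac12$.
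As a check, for $\bar v\to\infty$ at fixed $m_j/\bar v$ and $E/\bar v$, \cref{eq:quant} becomes $r_L+r_R=m_L-m_R-2\bar vn/w$.
This is the Volkov-Pankratov spectrum of the linear theory~\cite{tchoumakov}.

\section*{Wavelike modes}

For $E>\Delta$, we choose the exponents $\alpha_j^\pm$ so that $\ee^{-\alpha_j^\pm|x|}$ is decaying or outgoing on side $j$, and we set $S_j=\alpha_j^++\alpha_j^-$ and $d_j=\alpha_j^+-\alpha_j^-$.
We assume that on each side no two roots of $P_j$ differ by an integer.
The results extend to the remaining energies, away from the band edges, by continuity.
By the connection formula for ${}_5F_4$~\cite{dlmf}, \cref{eq:J} is still the coefficient of $z^{S_R}$ in the expansion of $U_{S_L}$ on the right.
We denote it by $J(S_L,d_L)$.
The same coefficient for $U_{d_L}$ is $J(d_L,S_L)$.

A wave incident from the left in the channel $\alpha_L^-$ has the form
$\varphi=\varphi_{-\alpha_L^-}+\rho\,\varphi_{\alpha_L^-}+\rho'\varphi_{\alpha_L^+}$,
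and contains no growing or incoming terms on the right.
Consequently, $\Wr(\varphi_{\alpha_L^+},\varphi)$ contains no term $z^{S_R}$.
By \cref{eq:WrU}, this means that $S_LJ(d_L,S_L)+\rho\,d_LJ(S_L,d_L)=0$.
With the duplication formula for $\Gamma$, the reflection amplitude is
\begin{equation}\label{eq:rho}
\rho=-\frac{4^{d_L}S_L\,\Gamma(1+d_L)^2\,\Gamma(1+d_L-S_L)}{4^{S_L}d_L\,\Gamma(1+S_L)^2\,\Gamma(1+S_L-d_L)}\;
\frac{\Gamma(\frac12+S_L+S_R)\,\Gamma(\frac12+S_L\pm d_R)\,\Gamma(\frac12+S_R-d_L)}
{\Gamma(\frac12+d_L+S_R)\,\Gamma(\frac12+d_L\pm d_R)\,\Gamma(\frac12+S_R-S_L)}.
\end{equation}

For $E>\max(|m_L|,|m_R|)$, each side has one evanescent channel $\alpha_j^+=\mu_j>0$ and one open channel $\alpha_j^-=-\ii\kappa_j$ with $\kappa_j>0$.
Then $d_j=S_j^*$, and complex conjugate factors cancel in $|\rho|$.
Using $\Gamma(\frac12\pm X)=\pi/\cos\pi X$, the remaining ones give $|\rho|=|\cos\pi(S_L-S_R)/\cos\pi(S_L-d_R)|$.
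Hence, the transmission probability $1-|\rho|^2$ is
\begin{equation}\label{eq:T}
\mathcal T=\frac{\sinh(2\pi w\kappa_L)\sinh(2\pi w\kappa_R)}
{\sinh^2[\pi w(\kappa_L+\kappa_R)]+\cos^2[\pi w(\mu_L-\mu_R)]}.
\end{equation}

A second regime has no counterpart in the Dirac approximation.
For $\Delta_R<E<|m_R|$, the right side has a particle-like and a hole-like branch, with momenta $\kappa_1>\kappa_2>0$ and group velocities of opposite sign.
Then $S_R=-\ii(\kappa_1-\kappa_2)$ and $d_R=-\ii(\kappa_1+\kappa_2)$.
If $m_L>E$, the left side is closed and $S_L$, $d_L$ are real.
We apply \cref{eq:rho} with $L\leftrightarrow R$.
Since $|\Gamma(1+\ii X)|^2=\pi X/\sinh\pi X$, the first fraction has modulus $\sinh\pi|S_R|/\sinh\pi|d_R|$.
The second has modulus $|\cos\pi(d_R+d_L)/\cos\pi(S_R+d_L)|$.
Hence, the probability $1-|\rho|^2$ that a quasiparticle changes branch upon reflection is
\begin{equation}\label{eq:A}
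\mathcal A=\frac{\sinh(2\pi w\kappa_1)\sinh(2\pi w\kappa_2)}{\sinh^2[\pi w(\kappa_1+\kappa_2)]}\;
\frac{\cos^2(\pi wd_L)}{\cos^2(\pi wd_L)+\sinh^2[\pi w(\kappa_1-\kappa_2)]}.
\end{equation}
It vanishes whenever $wd_L$ is a half-integer.
Taking $m_L\to\infty$ and then $w\to0$ gives
$\mathcal A=16v_R^2\kappa_1\kappa_2/\{(\kappa_1+\kappa_2)^2[4v_R^2+(\kappa_1-\kappa_2)^2]\}$,
which is also what one finds by matching plane waves at a hard wall.

\section*{Soft edges}

A nontrivial phase ending smoothly on the vacuum is described by
\begin{equation}\label{eq:edge}
v(x)=v>0,\qquad m(x)=m+C\ee^{-x/w},\qquad m<0<C.
\end{equation}
This edge is a limit of mass walls.
Indeed, let $H_\Lambda$ be the mass wall with $v_R=v$, $m_R=m$, $m_L=C\Lambda$, translated by $x\to x+\ln\Lambda$.
As $\Lambda\to\infty$, its fields and their derivatives converge to those of \cref{eq:edge} uniformly on compact sets.
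Moreover, $d_L\to2v+\frac12$ uniformly for $E\le\Delta_R$, so that \cref{eq:quant} becomes $S_R=2v-n$.
Solving for the energy gives
\begin{equation}\label{eq:ladder}
E_n^2=m^2-m_n^2,\qquad v_n=v-\frac{n}{2w},\qquad m_n=m+2(v^2-v_n^2),
\end{equation}
for the integers $n\ge0$ with $v_n>0$ and $m_n<0$.
These two conditions are $S_R=2v_n>0$ and $r_R=-m_n>0$.

We must check that the limit neither creates nor loses levels.
The limit $H$ is essentially self-adjoint on smooth functions with compact support, because $m(x)$ is bounded below and $p$ is infinitesimally bounded relative to $p^2+m(x)$.
On this core $H_\Lambda\to H$, so $f(H_\Lambda)\to f(H)$ strongly for every bounded continuous $f$~\cite{rs}.
The rank cannot increase in a strong limit.
Thus the spectrum of $H$ in $|E|<\Delta_R$ consists at most of the nondegenerate levels $\pm E_n$.

Conversely, let $\Psi_\Lambda$ be normalized eigenfunctions with energies $E_\Lambda\to E_n$.
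The real part of $\langle\sigma_z\Psi_\Lambda,H_\Lambda\Psi_\Lambda\rangle$ gives
\begin{equation}
\|\Psi_\Lambda'\|^2+\int\left(m_\Lambda(x)-m\right)|\Psi_\Lambda|^2\dd x\le2|m|.
\end{equation}
Hence the weight in $x<-X$ is $O(\ee^{-X}+1/\Lambda)$.
Moreover, by the differential equation, a subsequence converges locally, with its derivatives, to a square-integrable solution of $H\Psi=E_n\Psi$.
Suppose that $\Psi=0$, and let $\zeta$ be a smooth step from $0$ at $x\le X$ to $1$ at $x\ge X+1$.
Then $(H_\Lambda-E_\Lambda)\zeta\Psi_\Lambda=[H_\Lambda,\zeta]\Psi_\Lambda\to0$.
On $x\ge X$, the coefficients of $H_\Lambda$ differ from those of $H_R$ by $O(\ee^{-X})$, uniformly in $\Lambda$.
Since $E_n$ lies in the gap of $H_R$, for large $X$ this forces $\zeta\Psi_\Lambda\to0$, which contradicts the normalization.
Hence, \cref{eq:ladder} is exactly the spectrum of the soft edge in the gap.

\section*{Shape invariance and doublets}

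We now turn to the velocity walls of \cref{eq:velwall}, which join $W_L=-1$ to $W_R=1$.
Here $v(x)=vt$ and $m(x)=m+g/4$.
With $A=2m+4v^2$ and $c=v(2v+1)$, \cref{eq:L,eq:rules} give
\begin{equation}
a=A+\tfrac12g-8cg,\qquad
b=m^2+\tfrac14(A-1)g+\tfrac{25}{16}g^2+c\left(\tfrac32g-10g^2\right).
\end{equation}
Let $h=-\partial^2+A/2+g/4$ and $B=\partial-t/4$.
Since $B^\dag gB=-\partial g\partial-\frac3{16}g+\frac54g^2$, we can write
\begin{equation}\label{eq:shape}
D^\dag D-m^2=h^2-\tfrac14A^2-8v(2v+1)\,B^\dag gB.
\end{equation}
At fixed $A$, the right side takes the same value at $-v$ and at $v-\frac12$.
This is a fourth-order form of shape invariance~\cite{gendenshtein}.

Let $D_n$ be the operator $D$ with the parameters $v_n$, $m_n$ of \cref{eq:ladder}, which all have the same $A$.
Let $L_n=D_n^\dag D_n+m^2-m_n^2$.
Since $v_n\to-v_n$ exchanges $D_n$ and $D_n^\dag$, \cref{eq:shape} gives
\begin{equation}
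L_{n+1}=D_nD_n^\dag+m^2-m_n^2.
\end{equation}
The solutions of $D_n\varphi=0$ are the zero modes of Ref.~\cite{mn1}.
They have the form $\cosh^{-2v_n}(x/2)\,\mathsf P(t)$, where $\mathsf P$ is any solution of the Legendre equation of degree $2v_n-\frac12$ and order $2q_n$, with $q_n=\sqrt{v_n^2+m_n}$.
If $v_n>0$ and $m_n<0$, then $\Re(q_n)<v_n$.
In this case all these solutions are normalizable, while all nonzero solutions of $D_n^\dag\varphi=0$ grow.
The operators $D_n^\dag D_n$ and $D_nD_n^\dag$ have the same nonzero eigenvalues with the same multiplicities.
Hence, the step from $L_n$ to $L_{n+1}$ removes the double eigenvalue $E_n^2$ and keeps all the others.
This eigenvalue is below $\Delta^2$, because $m_n<\min(A/2,0)$.

It remains to show that nothing is left in the gap when the ladder stops.
Let $n$ be the first index with $m_n\ge0$ or $v_n\le0$.
If $m_n\ge0$, then $\|D_n\varphi\|\|\varphi\|\ge\Re\langle\varphi,D_n\varphi\rangle\ge m_n\|\varphi\|^2$, and so $L_n\ge m^2\ge\Delta^2$.
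Otherwise $-\frac12<v_n\le0$, and the last term of \cref{eq:shape} is nonnegative.
Since $h\ge A/2$, we get $L_n\ge m^2-\frac14A^2+\frac14\max(A,0)^2=\Delta^2$.

Hence, the spectrum of the velocity wall in the gap is exactly $\pm E_n$ as in \cref{eq:ladder}, and every level is doubly degenerate.
The wavefunctions are
\begin{equation}
\varphi_n(x)=D_0^\dag D_1^\dag\cdots D_{n-1}^\dag\left[\cosh^{-2v_n}(x/2)\,\mathsf P(t)\right].
\end{equation}
In the Andreev approximation, doublets arise because scattering between the two Fermi points is neglected.
For these walls they persist at any width and Fermi momentum.
The three spectra are collected in \cref{tab:summary}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lllc}
wall & free parameters & levels with $0<E<\Delta$ & degeneracy\\
\hline
mass wall, \cref{eq:masswall} & $m_L,m_R,v_R,w$ & $d_L-S_R=(n+\frac12)/w$, or $L\leftrightarrow R$ & 1\\
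soft edge, \cref{eq:edge} & $m,v,w$ & $S_R=2v-n/w$ & 1\\
velocity wall, \cref{eq:velwall} & $m,v,w$ & $S_{L,R}=2v-n/w$ & 2
\end{tabular}
\end{ruledtabular}
\caption{Exact quantization conditions, in terms of the sum $S_j$ and the difference $d_j$ of the decay exponents defined in \cref{eq:Sd}.}
\label{tab:summary}
\end{table}

\section*{Length scales and nearby walls}

Reference~\cite{mn1} distinguishes zero modes with short and long ``hair'' by comparing the width $w$ with the decay length $\xi$.
The excited modes attach sharp thresholds to this crossover.
For soft edges and velocity walls, the level $n$ exists if and only if
\begin{equation}
n<w\left(2v-\sqrt{\max(2m+4v^2,0)}\right).
\end{equation}
For $m\le-2v^2$ the zero mode has $\xi=1/v$, and the condition is $n<2w/\xi$.
The first excited level thus enters the gap at $w=\xi/2$, and the number of levels no longer depends on $m$.
The Dirac approximation instead gives $n<w|m|/2v$, which grows without bound with $|m|$.

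The exact levels also locate those of the simplest walls that we do not solve.
Let $e_1\le e_2\le\dots$ be the square roots of the min-max values~\cite{rs} of $DD^\dag$.
These are the levels in the gap with $\varphi_-\ne0$, counted with multiplicity, followed by the gap edge.
Let $\tilde D$ and $\tilde e_i$ refer to the wall with uniform velocity $\bar v$ and mass $\widehat m(x)$, which is a pure hyperbolic tangent step.
By \cref{eq:Ddag}, $\|(D^\dag-\tilde D^\dag)\varphi\|\le\|\varphi'\|/4$.
Integrating by parts,
\begin{equation}
\|\tilde D^\dag\varphi\|^2=\|(-\partial^2+\widehat m)\varphi\|^2+4\bar v^2\|\varphi'\|^2-2\bar v\int\widehat m'|\varphi|^2\dd x
\ge4\bar v^2\|\varphi'\|^2-\tfrac12|\bar v\delta|\,\|\varphi\|^2.
\end{equation}
This bounds $\|\varphi'\|$ in terms of $\|\tilde D^\dag\varphi\|$ and $\|\varphi\|$.
Hence, for $8w|\bar v|>1$, the min-max principle gives
\begin{equation}
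|e_i-\tilde e_i|\le\frac{1}{8w|\bar v|}\left(\tilde e_i+\sqrt{\frac{|\bar v(m_L-m_R)|}{2w}}\right)
\end{equation}
for all the levels at once, and for any masses.
Similarly, the wall with uniform mass and $v(x)=v\tanh(x/2w)$ differs from a velocity wall by a term of norm $1/16w^2$.
Its min-max levels therefore lie within $1/16w^2$ of the exact ones, and the doublets of \cref{eq:ladder} split by at most $1/8w^2$.

\section*{Experimental detection}

Consider a bound mode whose tail oscillates, with exponents $\alpha^\pm=\mu_n\pm\ii\kappa_n$.
At a soft edge or a velocity wall, \cref{eq:Sd,eq:ladder} give
\begin{equation}
\mu_n^2+\kappa_n^2=\sqrt{m^2-E_n^2},\qquad \mu_n=v-\frac{n}{2w}.
\end{equation}
The first relation follows from the bulk dispersion alone, and for $n=0$ it is the universal relation of Ref.~\cite{mn1}.
The second comes from the exact solution, and states that the decay rates are equally spaced.
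Spatially resolved spectroscopy of two consecutive modes would therefore measure $w$, and each further mode would test the model with no free parameters.

A related signature appears in momentum-resolved spectroscopy.
A Chern insulator or chiral superconductor with the soft edge of \cref{eq:edge} is described by
$(p^2+k^2+m(x))\sigma_z+2vp\,\sigma_y+2vk\,\sigma_x$, where $k$ is the momentum along the edge.
The last term anticommutes with the others, which form $H$ with $m\to m+k^2$.
Hence, the edge bands are
\begin{equation}
E_n(k)^2=(m+k^2)^2-(m_n+k^2)^2+4v^2k^2=E_n^2+\left(2v-\frac nw\right)^2k^2,\qquad k^2<-m_n.
\end{equation}
Each band is exactly relativistic, although the bulk dispersion is not.
The velocity drops by $1/w$ from one band to the next, whereas in the linear theory all the Volkov-Pankratov bands have the same velocity~\cite{tchoumakov}.

\section*{Conclusions}

In conclusion, we extended the exact solution of the modified Jackiw-Rebbi equation from zero energy to all energies, for a four-parameter family of smooth domain walls.
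The central step is \cref{eq:key}, which makes the equation for the Wronskians hypergeometric.
It yields the general solution, the complete spectrum in the gap, and elementary formulas for the transmission and branch conversion probabilities.
A limit of these walls gives the spectrum of the exponential edge, and shape invariance gives the same levels, doubled, at a wall between opposite topological invariants.
In each case the topological zero mode is the lowest member of a ladder fixed by the quantization of the decay exponents.
A closed form for generic walls, with independent width and velocity step, remains open.

\begin{thebibliography}{99}
\bibitem{jr} R. Jackiw and C. Rebbi, Phys. Rev. D \textbf{13}, 3398 (1976).
\bibitem{tlm} H. Takayama, Y. R. Lin-Liu, and K. Maki, Phys. Rev. B \textbf{21}, 2388 (1980).
\bibitem{vp} B. A. Volkov and O. A. Pankratov, JETP Lett. \textbf{42}, 178 (1985).
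\bibitem{tchoumakov} S. Tchoumakov, V. Jouffrey, A. Inhofer, E. Bocquillon, B. Pla\c{c}ais, D. Carpentier, and M. O. Goerbig, \emph{Volkov-Pankratov states in topological heterojunctions}, arXiv:1704.08954.
\bibitem{alspaugh} D. J. Alspaugh, D. E. Sheehy, M. O. Goerbig, and P. Simon, \emph{Volkov-Pankratov states in topological superconductors}, arXiv:2002.05236.
\bibitem{readgreen} N. Read and D. Green, Phys. Rev. B \textbf{61}, 10267 (2000).
\bibitem{kitaev} A. Yu. Kitaev, Phys.-Usp. \textbf{44}, 131 (2001).
\bibitem{shen} S.-Q. Shen, W.-Y. Shan, and H.-Z. Lu, SPIN \textbf{1}, 33 (2011).
\bibitem{mn1} P. Marra and A. Nigro, \emph{Topological zero modes and bounded modes at smooth domain walls: Exact solutions and dualities}, arXiv:2408.16466.
\bibitem{mn2} P. Marra and A. Nigro, \emph{Zero energy modes with Gaussian, exponential, or polynomial decay: Exact solutions in hermitian and nonhermitian regimes}, arXiv:2412.14255.
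\bibitem{mn3} P. Marra and A. Nigro, \emph{Nonhermitian topological zero modes at smooth domain walls: Exact solutions}, arXiv:2504.07098.
\bibitem{hlo} J. Hoppe, A. Laptev, and J. \"Ostensson, \emph{Follytons and the removal of eigenvalues for fourth order differential operators}, arXiv:math-ph/0311011.
\bibitem{az} G. Almkvist and W. Zudilin, \emph{Differential equations, mirror maps and zeta values}, arXiv:math/0402386.
\bibitem{almkvist} G. Almkvist, \emph{Calabi-Yau differential equations of degree 2 and 3 and Yifan Yang's pullback}, arXiv:math/0612215.
\bibitem{yz} Y. Yang and W. Zudilin, \emph{On $\mathrm{Sp}_4$ modularity of Picard-Fuchs differential equations for Calabi-Yau threefolds}, arXiv:0803.3322.
\bibitem{br} M. Bogner and S. Reiter, J. Symbolic Comput. \textbf{48}, 64 (2013).
\bibitem{dlmf} \emph{NIST Digital Library of Mathematical Functions}, Secs.~16.5 and 16.8.
\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics} (Academic Press), Vol.~I, Sec.~VIII.7; Vol.~II, Secs.~X.2 and X.4; Vol.~IV, Sec.~XIII.1.
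\bibitem{gendenshtein} L. E. Gendenshtein, JETP Lett. \textbf{38}, 356 (1983).
\end{thebibliography}

\end{document}
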